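# Depth of unbounded complexes from a single null-homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foxby and Iyengar proved that Koszul homology, Ext and local cohomology define the same depth for every complex over a commutative noetherian ring. We give a half-page proof that works directly with an injective resolution. One short lemma replaces the derived adjunctions and the structure theory of local cohomology. The noetherian hypothesis is not used. The same lemma also yields the companion theorem on width.

## 1. The theorem and earlier work

Throughout, $R$ is a commutative ring, $\mathfrak a=(x_1,\dots,x_n)$ is an ideal, and $K$ is the Koszul complex on $x_1,\dots,x_n$. Complexes are graded homologically, so $K$ lies in degrees $0,\dots,n$. For a complex $X$ put
$$\sup X=\sup\{i\mid H_i(X)\neq0\},\qquad \inf X=\inf\{i\mid H_i(X)\neq0\},$$
with $\sup\varnothing=-\infty$ and $\inf\varnothing=\infty$. Write $\Gamma_{\mathfrak a}X=\bigcup_r(0:_X\mathfrak a^r)$. Unadorned $\operatorname{Hom}$ and $\otimes$ are over $R$.

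**Theorem 1.** *For every complex $M$ of $R$-modules,*
$$\sup(K\otimes M)-n=\sup\operatorname{Hom}(K,M)=\sup\mathbf R\!\operatorname{Hom}(R/\mathfrak a,M)=\sup\mathbf R\Gamma_{\mathfrak a}M .$$
*In particular,*
$$n-\sup(K\otimes M)=\inf\{\ell\mid\operatorname{Ext}^\ell_R(R/\mathfrak a,M)\ne0\}=\inf\{\ell\mid H^\ell_{\mathfrak a}(M)\ne0\}.$$

No boundedness or finiteness is assumed of $M$, and the values $\pm\infty$ are allowed. For noetherian $R$ this is Theorem I (Theorem 2.1) of Foxby and Iyengar [FI]. It underlies their Auslander–Buchsbaum formula and amplitude inequality, which we do not reprove.

**Earlier work.** The theorem is classical for finitely generated modules over noetherian rings. Foxby [Fo] and Iyengar [Iy] treated complexes with homology bounded above, and [FI] removed that restriction.

Over arbitrary commutative rings, Schenzel and Simon [SS] compare Ext with Koszul and Čech cohomology. Hrbek [Hr, Lemma 5.9] obtains the comparison of Koszul and Čech cohomology by means of t-structures. Identifying Čech cohomology with $\mathbf R\Gamma_{\mathfrak a}$ is a further theorem. It requires weak proregularity, which holds in noetherian rings [Sc].

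The current textbook account is that of Christensen, Foxby and Holm [CFH, Chapters 14 and 16]. It follows their development of derived torsion and completion, and it is the reference used in recent work such as [CFeH].

The established method, as carried out in [FI], has three ingredients.

1. Derived adjunction and change of rings, together with the estimate $\sup\mathbf R\!\operatorname{Hom}(X,Y)\le\sup Y-\inf X$.
2. A comparison theorem for local cohomology, namely $\operatorname{Hom}(K,\mathbf R\Gamma_{\mathfrak a}M)\simeq\operatorname{Hom}(K,M)$. It is obtained from a spectral sequence in [FI], and can also be obtained from the Čech description.
3. Dévissage along the homology of $K$ and the powers of $\mathfrak a$.

**What is new.** The contribution is the proof, which dispenses with ingredients 1 and 2. If $I$ is an injective resolution of $M$, the inclusion $(0:_I\mathfrak a)\subseteq I$ factors through each of the three complexes to be compared. We show that this factorization alone gives all three lower bounds.

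The upper bounds come from ingredient 3, which we prove in full. That idea is taken from [FI, Proposition 2.2]; see also [DG, §6].

## 2. Standard facts

Call a complex $I$ *semi-injective* if each $I_j$ is injective and every chain map from an acyclic complex to $I$ is null-homotopic. By the first condition, $\operatorname{Hom}(-,I)$ preserves short exact sequences. By the second, applied to shifts of mapping cones, it preserves quasi-isomorphisms.

Every complex $M$ has a quasi-isomorphism $M\to I$ with $I$ semi-injective ([Sp]; [St, Tag 079P]). This fact is needed to state Theorem 1, since by definition
$$\mathbf R\!\operatorname{Hom}(R/\mathfrak a,M)=\operatorname{Hom}(R/\mathfrak a,I),\qquad \mathbf R\Gamma_{\mathfrak a}M=\Gamma_{\mathfrak a}I .$$

We also use three elementary properties of $K$ (see [BH, §1.6]).

- One has $H_0(K)=R/\mathfrak a$ and $\mathfrak aH(K)=0$. Indeed, exterior multiplication by the $j$th basis vector is a null-homotopy for $x_j$.
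- The complex $K$ is self-dual, so $K\otimes M\cong\Sigma^n\operatorname{Hom}(K,M)$.
- The complex $K$ is bounded and free, so $\operatorname{Hom}(K,M)\to\operatorname{Hom}(K,I)$ is a quasi-isomorphism.

Finally, $Z_i(X)$ denotes the cycles of degree $i$ in $X$, and $\tau_{\ge i}X$ is the subcomplex
$$\cdots\to X_{i+2}\to X_{i+1}\to Z_i(X)\to0 .$$
It has the homology of $X$ in degrees $\ge i$ and no other homology.

## 3. Proof of Theorem 1

Let $I$ be a semi-injective complex. Put $E=\operatorname{Hom}(R/\mathfrak a,I)=(0:_I\mathfrak a)$ and
$$s=\sup\{\,\sup\operatorname{Hom}(N,I)\mid N\text{ is an }R\text{-module with }\mathfrak aN=0\,\}.$$
By §2, it suffices to prove
$$\sup C=s\qquad\text{for}\quad C=E,\quad C=\Gamma_{\mathfrak a}I,\quad C=\operatorname{Hom}(K,I).\tag{$*$}$$

**Lemma 2.** *If the inclusion $E\subseteq I$ is a composite of chain maps $E\xrightarrow{\alpha}C\xrightarrow{\beta}I$, then $\sup C\ge s$.*

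*Proof.* Let $i>\sup C$ be an integer. Then $\tau_{\ge i}C$ is acyclic, so on it $\beta=\partial h+h\partial$ for some $R$-linear $h$. If $\mathfrak aN=0$, a cycle of degree $i$ in $\operatorname{Hom}(N,I)$ is a linear map $f\colon N\to Z_i(E)$. Hence $\alpha f$ takes values in $Z_i(C)$, and
$$f=\beta\alpha f=\partial(h\alpha f)$$
is a boundary. ∎

**Lower bound in $(*)$.** The lemma applies to $E$ and to $\Gamma_{\mathfrak a}I$, because $E\subseteq\Gamma_{\mathfrak a}I\subseteq I$. It applies to $\operatorname{Hom}(K,I)$ as well: apply $\operatorname{Hom}(-,I)$ to the factorization $R=K_0\hookrightarrow K\to R/\mathfrak a$ of the quotient map.

**Upper bound in $(*)$.** Call a complex $X$ *good* if $\sup\operatorname{Hom}(X,I)\le s$. Goodness is invariant under quasi-isomorphism. By the long exact homology sequence, an extension of good complexes is good. If $\mathfrak aN=0$ and $j\ge0$, then $\Sigma^jN$ is good, since
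$$\sup\operatorname{Hom}(\Sigma^jN,I)=\sup\operatorname{Hom}(N,I)-j\le s .$$

The filtration $0=\tau_{\ge n+1}K\subseteq\dots\subseteq\tau_{\ge0}K=K$ has quotients $\bigl(K_{j+1}/Z_{j+1}(K)\hookrightarrow Z_j(K)\bigr)$ for $0\le j\le n$. These are quasi-isomorphic to the good complexes $\Sigma^jH_j(K)$. So $K$ is good, that is, $\sup\operatorname{Hom}(K,I)\le s$.

Each $R/\mathfrak a^r$ is good, since it has a finite filtration with quotients $\mathfrak a^j/\mathfrak a^{j+1}$. In particular $\sup E\le s$. A cycle of degree $>s$ in $\Gamma_{\mathfrak a}I$ lies in some $(0:_I\mathfrak a^r)=\operatorname{Hom}(R/\mathfrak a^r,I)$, and is a boundary there. So $\sup\Gamma_{\mathfrak a}I\le s$.

This proves $(*)$ and Theorem 1. ∎

## 4. Comparison with the established proof

Lemma 2 is a chain-level use of a familiar principle: in the derived category, a module placed in degree $i$ has no nonzero map to a complex $C$ with $\sup C<i$. The saving is that maps from $N$ to $I$ need only *lift* to $C$. No derived Hom into $C$ has to be computed, so three separate arguments become one.

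| Implication between vanishing statements | In [FI] | Here |
|---|---|---|
| From $\operatorname{Ext}(R/\mathfrak a,M)$ to $\operatorname{Ext}(N,M)$ for all $R/\mathfrak a$-modules $N$ | Derived change of rings; estimate 1.5(3) | Lemma 2 |
| From Koszul homology to Ext | Derived Hom–tensor adjunction; splitting of $K\otimes R/\mathfrak a$; estimate 1.5(3) | Lemma 2 |
| From local cohomology to the other two | Spectral sequence 1.6; commutation isomorphism 1.7; estimate 1.5(3) | Lemma 2 |
| The converses | Dévissage and a direct limit | The same, proved in §3 |

Ingredient 2 is not implicit in our argument, because it is false in the generality in which §3 works.

**Example.** We use the ring of [Ha, Exercise III.3.8]. Let $k$ be a field, and set
$$R=k[x,y_1,y_2,\dots]/(x^jy_j: j\ge1),\qquad \mathfrak a=(x).$$
Let $J$ be an injective module containing $R$. On $H_{-1}$, the natural map $\operatorname{Hom}(K,\mathbf R\Gamma_{\mathfrak a}J)\to\operatorname{Hom}(K,J)$ is
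$$\Gamma_{\mathfrak a}J/x\Gamma_{\mathfrak a}J\longrightarrow J/xJ .$$
If it were onto, we could write $1=g+xe$ with $g,e\in J$ and $x^rg=0$ for some $r$. Multiplying by $x^ry_{r+1}$ would give $x^ry_{r+1}=0$, which is false in $R$. So the comparison map is not a quasi-isomorphism, although Theorem 1 holds for $J$.

## 5. The width theorem

This section is not needed for Theorem 1. It shows that Lemma 2 also gives [FI, Theorem 4.1]; see also [CFH, Theorem 14.4.8]. The proof in [FI] uses Greenlees–May duality and a Nakayama lemma for derived completions. We need neither, and keep only their device of dualizing into an injective cogenerator.

Let $F\to M$ be a semi-flat resolution. This means that it is a quasi-isomorphism, each $F_j$ is flat, and $-\otimes F$ preserves acyclic complexes. Such resolutions exist [Sp]. As in [FI], $\mathbf L\Lambda_{\mathfrak a}M$ is the complex $\widehat F=\varprojlim_r F/\mathfrak a^rF$.

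**Theorem 3.** *For every complex $M$ of $R$-modules,*
$$\inf(K\otimes M)=\inf(R/\mathfrak a\otimes^{\mathbf L}M)=\inf\mathbf L\Lambda_{\mathfrak a}M .$$

*Proof.* The three numbers are $\inf(K\otimes F)$, $\inf(F/\mathfrak aF)$ and $\inf\widehat F$. Write $X^\vee=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. Then
$$\sup X^\vee=-\inf X\qquad\text{and}\qquad\operatorname{Hom}(X,F^\vee)\cong(X\otimes F)^\vee .$$
Hence $I=F^\vee$ is semi-injective. For this $I$ we have $E=(F/\mathfrak aF)^\vee$ and $s=-w$, where
$$w=\inf\{\,\inf(N\otimes F)\mid\mathfrak aN=0\,\}.$$
So $(*)$ gives $\inf(K\otimes F)=\inf(F/\mathfrak aF)=w$. Lemma 2, applied to the dual of $F\to\widehat F\to F/\mathfrak aF$, gives $\inf\widehat F\le w$.

Now let $(z_r)$ be a cycle in $\widehat F$ of degree $i<w$. We construct compatible elements $b_r\in F/\mathfrak a^rF$ with $\partial b_r=z_r$, starting from $b_0=0$.

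Given $b_r$, lift it to $b\in F/\mathfrak a^{r+1}F$. Then $z_{r+1}-\partial b$ is a cycle of degree $i$ in $\mathfrak a^rF/\mathfrak a^{r+1}F$. By flatness this complex is $(\mathfrak a^r/\mathfrak a^{r+1})\otimes F$. Since $i<w$, the cycle equals $\partial u$ for some $u\in\mathfrak a^rF/\mathfrak a^{r+1}F$. Put $b_{r+1}=b+u$.

Thus $(z_r)$ is the boundary of $(b_r)$, and $\inf\widehat F\ge w$. ∎
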